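\documentclass[10pt, oneside, reqno]{amsproc}

\usepackage{amsmath, amssymb, amsthm, bm}

\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\smt}{smt}
\DeclareMathOperator{\mst}{mst}
\DeclareMathOperator{\dist}{dist}
\newcommand{\fhi}{\varphi}
\newcommand{\eps}{\varepsilon}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\card}[1]{\lvert#1\rvert}
\newcommand{\M}{\mathbb{M}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\CT}{\mathcal{T}}
\newcommand{\va}{\bm{a}}
\newcommand{\vb}{\bm{b}}
\newcommand{\ve}{\bm{e}}
\newcommand{\vh}{\bm{h}}
\newcommand{\vo}{\bm{o}}
\newcommand{\vp}{\bm{p}}
\newcommand{\vq}{\bm{q}}
\newcommand{\vv}{\bm{v}}
\newcommand{\vw}{\bm{w}}
\newcommand{\vx}{\bm{x}}
\newcommand{\vz}{\bm{z}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{proposition}[theorem]{Proposition}
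\newtheorem{claim}{Claim}

\begin{document}

\title{The Steiner ratios of a normed space and its dual}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Du, Gao, Graham, Liu and Wan (1993) conjectured that a normed plane and its dual have the same Steiner ratio.
Wan, Du and Graham (1997) proved this for sets of at most five points.
We prove it for sets of at most seven points, and show that in this range it is enough to consider subsets of equilateral lattices.
The proof uses norming functionals to construct a reciprocal figure of an almost extremal configuration.
We also show that the corresponding conjecture for arbitrary Banach spaces is false: the spaces $\ell_1^d$ and $\ell_\infty^d$ have different Steiner ratios for all $d\geq 8$.
The planar conjecture remains open for sets of arbitrary size.
\end{abstract}

\maketitle

\section{Introduction}
The Steiner ratio measures how much a network can be shortened by allowing extra junctions.
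It was introduced for Euclidean spaces by Gilbert and Pollak \cite{GP}, who conjectured the value $\sqrt3/2$ for the plane.
The argument of Du and Hwang \cite{DH} for this conjecture has a gap \cite{IT}, and proofs have only recently been announced by Bardamov \cite{Bardamov} and Zeng \cite{Zeng}.
Hwang \cite{Hwang} found the value $2/3$ for the rectilinear plane.
The ratio of every normed plane lies between $2/3$ \cite{GDG} and $0.8686$ \cite{DGGLW}.
For other spaces see the monograph \cite{Cieslik}.

\smallskip
Let $\M$ be a finite-dimensional normed space, or \emph{Minkowski space}, with dual $\M^\ast$, and let $P\subset\M$ be finite.
A shortest tree in $\M$ whose vertex set contains $P$ is a \emph{Steiner minimal tree} (SMT) of $P$, and its vertices outside $P$ are its \emph{Steiner points}.
We write $\smt(P)$ for its length, and $\mst(P)$ for the length of a shortest tree with vertex set exactly $P$.
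The \emph{$n$-point Steiner ratio} and the \emph{Steiner ratio} of $\M$ are
\[ \rho_n(\M):=\inf_{2\leq\card{P}\leq n}\frac{\smt(P)}{\mst(P)}
\qquad\text{and}\qquad \rho(\M):=\inf_n\rho_n(\M).\]

\begin{conjecture}[Du, Gao, Graham, Liu and Wan \cite{DGGLW}]\label{planeconj}
Every Minkowski plane $\M$ satisfies $\rho(\M)=\rho(\M^\ast)$.
\end{conjecture}

The best result we know of in this direction is that of Wan, Du and Graham \cite{WDG}, who proved the conjecture for sets of at most five points.
We extend this to seven points, and at the same time identify the sets that determine the ratio.

Let $\va$, $\vb$ and $\va-\vb$ be unit vectors in a Minkowski plane.
The translates of the equilateral triangles $\pm\conv\{\vo,\va,\vb\}$ by the lattice $\Z\va+\Z\vb$ tile the plane.
A \emph{patch} of order $m$ is a set of $m$ points that is the vertex set of an edge-connected family of $m-2$ tiles of such a tiling.
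Define
\[ \lambda_n(\M):=\inf\Bigl\{\frac{\smt(Q)}{m-1} : Q \text{ a patch of order $m$ in $\M$, } 3\leq m\leq n\Bigr\}.\]

\begin{theorem}\label{main}
For any Minkowski plane $\M$ and any $3\leq n\leq 7$,
\[ \rho_n(\M)=\lambda_n(\M)=\lambda_n(\M^\ast)=\rho_n(\M^\ast).\]
\end{theorem}

The proof is in Section~\ref{reciprocal}.
In a strictly convex plane the tiling is determined by $\va$, so the theorem reduces the calculation of $\rho_n(\M)$ to finitely many problems in one variable.
It also gives $\rho_n(\ell_p^2)=\rho_n(\ell_q^2)$ whenever $n\leq7$ and $1/p+1/q=1$.
We do not settle Conjecture~\ref{planeconj} itself.
The assumption $n\leq 7$ is used only in Lemma~\ref{distinct}, which is false for $n=8$.

\bigskip
The same equality has been proposed for all Banach spaces.

\begin{conjecture}[see \cite{DLNP}]\label{spaceconj}
Every Banach space has the same Steiner ratio as its dual.
\end{conjecture}

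We show that this is false, and that the seven-point version already fails in dimension $3$.

\begin{theorem}\label{high}
For all $d\geq 8$ we have $\rho(\ell_\infty^d)<\rho(\ell_1^d)$.
Also, $\rho_7(\ell_\infty^3)<\rho_7(\ell_1^3)$.
\end{theorem}

The proof is in Section~\ref{rectilinear}.
The first inequality would follow for all $d\geq3$ from the value $\rho(\ell_1^d)=d/(2d-1)$ conjectured by Graham and Hwang \cite{GH}.
Our proof does not depend on that conjecture, but it leaves open the dimensions $3\leq d\leq 7$.

\bigskip
Theorem~\ref{main} is proved as follows.
We place a full SMT inside a polygon that may overlap itself (Section~\ref{polygons}), and minimise a Steiner ratio over all such polygons.
At a minimum, the norming functionals of the outer edges of the tree are balanced by a non-negative stress on a triangulation (Section~\ref{stress}).
The reciprocal figure of this stress, in the sense of Maxwell \cite{Maxwell}, is a tree in $\M^\ast$ that connects a patch (Section~\ref{reciprocal}).

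Several of the ingredients have been used before.
The polygon is a version of the characteristic area of Du and Hwang \cite{DH}, who also had the idea of reducing the problem to lattice configurations.
First-order conditions at an extremal configuration go back to Rubinstein and Thomas \cite{RT}.
A flat disc around the tree, lattice labels on its regions, and a stress on a triangulation all occur in the Euclidean proof of Zeng \cite{Zeng}.
There the stress comes from a convex lifting and acts along the edges, while here it comes from minimality and acts along their norming functionals.
The quantity $g$ of Section~\ref{polygons} is the saving obtained by contracting a set of points in a spanning tree, as used by Zelikovsky \cite{Zelikovsky}; a related quantity appears in \cite{Bardamov}.

\section{Basic definitions}\label{definitions}
\subsection{Minkowski spaces}
Let $[N]:=\{1,\dots,N\}$.
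We denote the norm of $\M$ by $\norm{\cdot}$ and the dual norm by $\norm{\cdot}^\ast$.
A \emph{norming functional} of $\vx\neq\vo$ is a $\fhi\in\M^\ast$ with $\norm{\fhi}^\ast=1$ and $\fhi(\vx)=\norm{\vx}$.
If the norm is differentiable, then this functional is unique and is the derivative of the norm at $\vx$.
We then denote it by $\partial\vx$.

We call a Minkowski plane \emph{regular} if its norm is differentiable and strictly convex.
The dual of a regular plane is regular, and $\partial$ is then a bijection between the two unit circles.
Any norm on the plane is a limit of regular norms.
In a regular plane two distinct circles of equal radius have at most two common points \cite{MSW}.

\subsection{Steiner points in regular planes}
In a regular plane we regard an SMT as a union of segments.
This union contains no cycle, and we may take the Steiner points to be branch points.
An SMT of $P$ is \emph{full} if all points of $P$ are leaves.
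Any SMT splits at the points of $P$ into full SMTs.

\begin{lemma}\label{local}
Let $\vv_1,\dots,\vv_k$, $k\geq3$, be distinct unit vectors in a regular plane, and let $\fhi_i=\partial\vv_i$.
Suppose that the segments from $\vo$ to the $\vv_i$ form an SMT of $\{\vv_1,\dots,\vv_k\}$.
Then
\begin{enumerate}
\item\label{l:sum} $k=3$ and $\fhi_1+\fhi_2+\fhi_3=o$,
\item\label{l:int} $\vo$ is an interior point of $\conv\{\vv_1,\vv_2,\vv_3\}$, and
\item\label{l:uniq} if $\psi,\chi$ are unit functionals with $\fhi_1+\psi+\chi=o$, then $\{\psi,\chi\}=\{\fhi_2,\fhi_3\}$.
\end{enumerate}
\end{lemma}
\begin{proof}
Part \eqref{l:sum} is known \cite{LM, DGGLW}.

For $\{i,j,l\}=[3]$ we have $\fhi_i(\vv_j)=-1-\fhi_l(\vv_j)\leq0$.
Equality would give $\fhi_l=-\fhi_j$ and so $\fhi_i=o$.
Thus $\fhi_i(\vv_j)<0$ whenever $i\neq j$.
Let $\sum_j c_j\vv_j=\vo$ be a non-trivial dependence.
If the $c_j$ are neither all positive nor all negative, then up to sign and order either $c_1>0\geq c_2,c_3$, or $c_1,c_2>0=c_3$.
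Applying $\fhi_1$ in the first case and $\fhi_3$ in the second gives a contradiction.
This proves \eqref{l:int}.

Finally, $\psi$, $\fhi_2$ and $\fhi_3$ all lie on the unit circles with centres $o$ and $-\fhi_1$.
Since $\fhi_2\neq\fhi_3$, we obtain \eqref{l:uniq}.
\end{proof}

\subsection{Patches}
\begin{lemma}\label{patch}
In any Minkowski plane, a patch $Q$ of order $m$ has $\mst(Q)=m-1$.
Consequently, $\rho_n(\M)\leq\lambda_n(\M)\leq1$ for all $n\geq 3$.
\end{lemma}
\begin{proof}
The sides of the tiles connect $Q$, so it is sufficient to show that each non-zero lattice vector $\vv$ has norm at least $1$.
Replacing $\va,\vb$ by another consecutive pair of the six unit vectors $\pm\va,\pm\vb,\pm(\va-\vb)$, we may write $\vv=i\va+j\vb$ with $i\geq j\geq0$ and $i\geq1$.
Then $\vv=(i+j)\va-j(\va-\vb)$, which gives $\norm{\vv}\geq i\geq1$.
\end{proof}

\section{Immersed polygons}\label{polygons}
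Throughout Sections~\ref{polygons} and \ref{stress}, $\M$ is a regular plane.

\subsection{Polygons and their Steiner ratio}
Let $\CT$ be a triangulation of a convex $N$-gon with vertices $1,\dots,N$ in anticlockwise order.
Its \emph{edges} are the \emph{sides} of the $N$-gon and the \emph{diagonals} that it uses.
A \emph{polygon} in $\M$ is a pair $\Pi=(\CT,\vp)$, where $\vp=(\vp_1,\dots,\vp_N)\in\M^N$ satisfies
\[ \det(\vp_j-\vp_i,\vp_k-\vp_i)\geq0 \quad\text{for each triangle $ijk$ of $\CT$ with $i<j<k$.}\]
A triangle is \emph{degenerate} if equality holds, and $\Pi$ is \emph{proper} if no triangle is degenerate.
We also regard a segment as a polygon with $N=2$.

Take disjoint copies of the sets $\conv\{\vp_i,\vp_j,\vp_k\}$ and glue them along the segments corresponding to the diagonals.
We denote the resulting space by $\card{\Pi}$ and its path metric by $\dist$.
The distance between points of two triangles is the minimum length of a path that has one vertex on each of the diagonals separating these triangles.
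In particular, $\dist(i,j)\geq\norm{\vp_i-\vp_j}$, and $\dist$ depends continuously on $\vp$ and on the barycentric coordinates of the two points.

For non-empty $A\subseteq[N]$, let $s(\Pi,A)$ be the length of a shortest tree in $\card{\Pi}$ that contains $A$.
Such a tree needs fewer than $\card{A}$ further vertices, so the minimum exists and is continuous in $\vp$.

Two vertices of $\Pi$ are \emph{$t$-linked} if they are joined by a chain of vertices of $\Pi$ with all steps of length at most $t$ with respect to $\dist$.
Let $k(t)$ be the number of classes of this equivalence relation that meet $A$, and let
\[ g(\Pi,A):=\int_0^\infty(k(t)-1)\,dt.\]
If all distances between vertices change by at most $\eta$, then $g$ changes by at most $N\eta$.
Thus $g$ is also continuous in $\vp$.
By Kruskal's algorithm, $g(\Pi,[N])$ is the length of a minimum spanning tree of $([N],\dist)$.
It is immediate that $g(\Pi,\{i,j\})\leq\dist(i,j)$, and that
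\begin{equation}\label{subadd}
g(\Pi,A)\leq g(\Pi,A_1)+g(\Pi,A_2)\quad\text{if $A\subseteq A_1\cup A_2$ and $A_1\cap A_2\neq\emptyset$.}
\end{equation}

Let $\sigma(N,m)$ be the infimum of $s(\Pi,A)/g(\Pi,A)$ over all polygons $\Pi$ with at most $N$ vertices and all $A$ with $\card{A}\leq m$ and $g(\Pi,A)>0$.
Write $\sigma(N):=\sigma(N,N)$.
Note that $\sigma(N,2)=1$.

\subsection{Enclosing a tree in a polygon}
If $\Pi$ is proper, then $\card{\Pi}$ is a disc that is locally a translate of $\M$ in its interior, with straight boundary between consecutive vertices.
Conversely, any such disc can be triangulated without new vertices, and the triangulation can be chosen to contain any given set of non-crossing straight diagonals.
The usual proof for simple polygons applies: the Gauss--Bonnet formula gives a vertex with angle less than $\pi$, and sweeping a segment away from this vertex produces a diagonal unless the disc is a triangle.

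\begin{lemma}\label{fill}
Let $\vv_0\vv_1\dots\vv_k$, $k\geq2$, be a simple polygonal path in the plane that turns strictly to the left at each of $\vv_1,\dots,\vv_{k-1}$.
Then $\vv_0,\dots,\vv_k$ are the consecutive vertices of a proper polygon whose angles at $\vv_1,\dots,\vv_{k-1}$ are less than $\pi$.
\end{lemma}
\begin{proof}
We first show that some vertex lies strictly to the right of the directed line $\vv_0\vv_k$.
Suppose not, and choose a point $\vw$ strictly to the right of this line.
Then $\vv_0\dots\vv_k\vw$ is a simple closed polygon that turns to the right at $\vw$, which is an extreme point of its convex hull.
Its convex hull also has an extreme point strictly to the left of the line, and there the polygon turns to the left.
This is impossible, since a simple closed polygon turns in the same direction at all extreme points of its convex hull.

Thus the convex hull $C$ of the path has an extreme point $\vv_j$ strictly to the right of the line.
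The triangle $\vv_0\vv_j\vv_k$ is positively oriented.
Attach to it the polygons obtained by induction from $\vv_0\dots\vv_j$ and $\vv_j\dots\vv_k$, omitting either if its path is a single segment.
All triangles lie in $C$, so their angles at $\vv_j$ add up to less than $\pi$.
The angles at the other inner vertices are less than $\pi$ by induction.
\end{proof}

\begin{lemma}\label{compare}
For all $n\geq2$, $\sigma(n)\leq\rho_n(\M)$.
\end{lemma}
\begin{proof}
By splitting an SMT into full parts, it is sufficient to show that $\smt(P)\geq\sigma(n)\mst(P)$ when $P$ has a full SMT $T$ and $3\leq m:=\card{P}\leq n$.
A walk around $T$ consists of $m$ simple paths between consecutive leaves.
By Lemma~\ref{local}\eqref{l:int} we may choose the direction of the walk so that each path turns strictly to the left at each Steiner point.
Apply Lemma~\ref{fill} to these paths, and glue the $m$ polygons along the edges of $T$.
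At each Steiner point the three angles are those of $T$, so they add up to $2\pi$.
We obtain a disc that contains $T$ and is bounded by $m$ segments between consecutive leaves.
Triangulating it gives a polygon $\Pi$ with $m$ vertices such that $s(\Pi,[m])\leq\smt(P)$ and $g(\Pi,[m])\geq\mst(P)$.
\end{proof}

\subsection{Degenerate triangles}
\begin{lemma}\label{degenerate}
Let $\Pi=(\CT,\vp)$ have $N\geq3$ vertices, and suppose that $s(\Pi,A)<\sigma(N-1)\,g(\Pi,A)$ for some $A$.
Then there is a proper polygon $(\CT',\vp)$ with the same underlying space and the same vertices.
\end{lemma}
\begin{proof}
First note that $\card{\Pi}$ cannot be the union of two polygons $\Pi_1,\Pi_2$ with fewer vertices that meet only in a common vertex $v$.
Indeed, if $A$ lies in $\Pi_1$, then $s(\Pi,A)=s(\Pi_1,A)$ and $g(\Pi,A)\leq g(\Pi_1,A)$, and similarly for $\Pi_2$.
Otherwise every tree containing $A$ passes through $v$.
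Let $A_i$ consist of $v$ and the elements of $A$ in $\Pi_i$.
Then $s(\Pi,A)=s(\Pi_1,A_1)+s(\Pi_2,A_2)$, while $g(\Pi,A)\leq g(\Pi_1,A_1)+g(\Pi_2,A_2)$ by \eqref{subadd}.
In each case $s(\Pi,A)\geq\sigma(N-1)\,g(\Pi,A)$, contrary to assumption.

Among all triangulations that give the same space with the same vertices, choose one with the fewest degenerate triangles, and subject to this, with the least total edge length.

No diagon al has length $0$, since it would split $\card{\Pi}$ as above.
No side has length $0$ either.
Otherwise we could delete the triangle on that side and identify its other two edges, which gives a polygon with $N-1$ vertices and the same values of $s$ and $g$.

Suppose that there is a degenerate triangle.
Let $ij$ be a longest edge among all degenerate triangles, say of the triangle $ijk$.
Then $\vp_k$ lies strictly between $\vp_i$ and $\vp_j$.
If $ij$ is a side, then $\card{\Pi}$ splits at $k$, which we have excluded.
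Thus $ij$ is a diagonal, and lies in a second triangle $ijl$.
Replacing $ij$ by $kl$ gives a polygon with the same underlying space.
If $ijl$ is not degenerate, this reduces the number of degenerate triangles.
If it is degenerate, then $\vp_l$ also lies strictly between $\vp_i$ and $\vp_j$, and the total edge length is reduced.
Both cases contradict the choice of triangulation.
\end{proof}

\section{An equilibrium stress}\label{stress}
Fix $n\geq 3$, write $\sigma:=\sigma(n)$, and assume that $\sigma<1$.
Choose $N\leq n$ minimal with $\sigma(N)=\sigma$, and then $m$ minimal with $\sigma(N,m)=\sigma$.
Then $3\leq m\leq N$ and
\[ \sigma<\sigma':=\min\{\sigma(N-1),\sigma(N,m-1)\}\leq1.\]

The infimum $\sigma$ need not be attained, as vertices outside $A$ may tend to infinity.
We therefore add a penalty.
Let $R(\vp):=\max_{i,j}\norm{\vp_i-\vp_j}$, and for $\eps>0$ let
\begin{equation}\label{theta}
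\theta=\theta(\eps):=\min\frac{s(\Pi,A)+\eps R(\vp)}{g(\Pi,A)},
\end{equation}
where $\Pi=(\CT,\vp)$ has at most $N$ vertices, $\card{A}\leq m$, and $g(\Pi,A)>0$.
The minimum exists by compactness, since we may normalise so that $\vp_1=\vo$ and $g(\Pi,A)=1$.
Clearly $\theta(\eps)\to\sigma$ as $\eps\to0$.

Let $\eps$ be so small that $\theta<\sigma'$, and let $(\Pi,A)$ attain the minimum.
Then $\Pi$ has exactly $N$ vertices and $\card{A}=m$.
By Lemma~\ref{degenerate} we may take $\Pi$ to be proper.
By strict convexity, shortest paths in $\card{\Pi}$ are polygonal and bend only at vertices of $\Pi$.
Let $T$ be a shortest tree in $\card{\Pi}$ containing $A$, regarded as a union of segments.

\begin{lemma}\label{full}
The set of leaves of $T$ is $A$, and the rest of $T$ lies in the interior of $\card{\Pi}$.
The edge directions at each branch point of $T$ satisfy the conclusions of Lemma~\ref{local}.
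\end{lemma}
\begin{proof}
Each leaf of $T$ is in $A$ by minimality.
Suppose that a vertex $v$ of $\Pi$ lies on $T$ but is not a leaf.
Split $T$ at $v$ into two non-trivial subtrees $T_1,T_2$, and let $A_i:=(A\cap T_i)\cup\{v\}$.
If both $\card{A_i}<m$, then \eqref{subadd} gives $s(\Pi,A)\geq\sigma'g(\Pi,A)$, contradicting $\theta<\sigma'$.
Since $\card{A_1}+\card{A_2}\leq m+2$ and both $\card{A_i}\geq2$, we may thus assume that $\card{A_1}=m$ and $\card{A_2}=2$.
Let $l>0$ be the length of $T_2$.
Then $g(\Pi,A)\leq g(\Pi,A_1)+l$, and since $\theta<1$,
\[ s(\Pi,A_1)+\eps R(\vp)\leq\theta g(\Pi,A)-l<\theta g(\Pi,A_1).\]
This contradicts \eqref{theta}.
Therefore, the only vertices of $\Pi$ on $T$ are its leaves.

Near a branch point $\vz$, the space $\card{\Pi}$ is a piece of $\M$ or of a closed half plane.
There is a non-expansive retraction of $\M$ onto any closed half plane, given outside it by a norm-one projection onto its boundary line.
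Thus in both cases a sufficiently small part of $T$ around $\vz$ is an SMT in $\M$ of its endpoints, and Lemma~\ref{local} applies.
By part \eqref{l:int} of that lemma, $\vz$ is an interior point.

Each edge of $T$ is straight and has a branch point as an endpoint.
It therefore cannot run along a side, and so it can meet the boundary only at a leaf.
\end{proof}

For $i\in A$, let $u_i$ be the norming functional of the edge of $T$ at $i$, directed towards $i$.
For $i\notin A$, let $u_i:=o$.

Let $E$ be the set of pairs $ij$ of vertices that are not joined by any chain with all steps shorter than $\dist(i,j)$.
By induction on $\dist(i,j)$, any pair $ij\notin E$ is joined by a chain of pairs from $E$, all shorter than $\dist(i,j)$.

\begin{lemma}\label{noncrossing}
The triangulation $\CT$ can be chosen so that each pair in $E$ is an edge.
\end{lemma}
\begin{proof}
If $ij\in E$, then a shortest path from $i$ to $j$ contains no other vertex, so it is a straight segment.
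Suppose that two such segments, for $ij$ and $kl$, have a common relative interior point $\vx$.
They cross transversally, since neither contains a further vertex.
It follows that $i,j,k,l$ are distinct.
We may assume that $k$ is the nearest to $\vx$ of these four vertices.
By strict convexity,
\[ \dist(i,k)<\dist(i,\vx)+\dist(\vx,k)\leq\dist(i,j),\]
and similarly $\dist(k,j)<\dist(i,j)$.
This contradicts $ij\in E$.
Thus the segments do not cross, and they extend to a triangulation of $\card{\Pi}$.
\end{proof}

We fix such a triangulation.
For each of its edges $ij$ write $\xi_{ij}:=\partial(\vp_i-\vp_j)$, so that $\xi_{ji}=-\xi_{ij}$.

\begin{proposition}\label{equilibrium}
There are weights $w_{ij}=w_{ji}\geq0$ on the edges of $\CT$, with total weight $\theta(m-1)$, such that
\[ \sum_{i=1}^N\Bigl\lVert u_i-\sum_{j}w_{ij}\xi_{ij}\Bigr\rVert^\ast\leq2\eps.\]
\end{proposition}
\begin{proof}
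Fix $\vh\in\M^N$ with all $\norm{\vh_i}\leq1$.
For small $\tau>0$ the polygon $\Pi_\tau:=(\CT,\vp+\tau\vh)$ is proper.
Let $\mu:=\min_{ij\in E}\xi_{ij}(\vh_i-\vh_j)$.

\begin{claim}\label{claims}
$s(\Pi_\tau,A)\leq s(\Pi,A)+\tau\sum_i u_i(\vh_i)+o(\tau)$.
\end{claim}
To see this, move the leaves of $T$ with the vertices and keep the branch points fixed.
By Lemma~\ref{full} the new tree lies in $\card{\Pi_\tau}$ for small $\tau$.
The derivative of its length at $\tau=0$ is $\sum_i u_i(\vh_i)$.

\begin{claim}\label{claimg}
$g(\Pi_\tau,A)\geq g(\Pi,A)+\tau(m-1)\mu$ for small $\tau$.
\end{claim}
By continuity, any pair not in $E$ is still joined in $\Pi_\tau$ by a chain of shorter pairs from $E$.
Thus only pairs from $E$ are needed to decide which vertices are $t$-linked in $\Pi_\tau$.
For $ij\in E$, the distance from $i$ to $j$ in $\Pi_\tau$ is at least
\[ \xi_{ij}(\vp_i-\vp_j+\tau(\vh_i-\vh_j))\geq\dist(i,j)+\tau\mu.\]
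It follows that vertices that are $(t+\tau\mu)$-linked in $\Pi_\tau$ are $t$-linked in $\Pi$.
In both polygons $k(t)=m$ for all $t$ below a positive bound independent of $\tau$.
Integrating, we obtain Claim~\ref{claimg}.

\smallskip
Since $R(\vp+\tau\vh)\leq R(\vp)+2\tau$, the two claims and the minimality in \eqref{theta} give
\[ \sum_i u_i(\vh_i)+2\eps\geq\theta(m-1)\min_{ij\in E}\xi_{ij}(\vh_i-\vh_j).\]
Let $W$ be the simplex of non-negative weights on $E$ with total $\theta(m-1)$.
We have shown that
\[ \min_{\vh}\max_{w\in W}\sum_i\Bigl(u_i-\sum_j w_{ij}\xi_{ij}\Bigr)(\vh_i)\geq-2\eps.\]
The expression is affine in each of $\vh$ and $w$, and both range over compact convex sets.
By the minimax theorem a single $w\in W$ satisfies the inequality for all $\vh$.
Giving weight $0$ to the edges not in $E$, we obtain the required weights.
\end{proof}

\section{Using reciprocal figures to prove Theorem~\ref{main}}\label{reciprocal}
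We keep the notation of Section~\ref{stress}, and construct two figures in $\M^\ast$.
The first comes from the tree $T$ and the second from the stress $w$.

The tree $T$ divides $\card{\Pi}$ into $m$ regions.
We label each region by a point of $\M^\ast$, so that for each directed edge of $T$ the label on the left minus the label on the right is the norming functional of the edge.
This is possible because the three outgoing functionals at each branch point add up to $o$.
Let $Q$ be the set of labels.
Let $q_i$ be the label of the region containing the side from $i$ to $i+1$, with indices taken modulo $N$.
Then $Q=\{q_1,\dots,q_N\}$ and
\begin{equation}\label{qdiff}
q_i-q_{i-1}=u_i\quad\text{for all $i\in[N]$.}
\end{equation}

\begin{lemma}\label{distinct}
If $m\leq7$, then $Q$ is a patch of order $m$ in $\M^\ast$.
\end{lemma}
\begin{proof}
Let $\vz$ be a branch point with outgoing directions $\vv_1,\vv_2,\vv_3$ in anticlockwise order, and let $\fhi_i=\partial\vv_i$.
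The labels around $\vz$ form an equilateral triangle $\Delta(\vz)$ with vertices $q$, $q+\fhi_1$, $q+\fhi_1+\fhi_2$.
Suppose that the edge in direction $\vv_1$ ends at a branch point $\vz'$.
By Lemma~\ref{local}\eqref{l:uniq} the outgoing directions at $\vz'$ are $-\vv_1,-\vv_2,-\vv_3$.
Thus $\Delta(\vz')$ has vertices $q+\fhi_1$, $q$, $q-\fhi_2$, and is the reflection of $\Delta(\vz)$ in the midpoint of their common side.

It follows that the triangles of all $m-2$ branch points are tiles of a single tiling.
Moreover, a path of branch points in $T$ is mapped to a walk without backtracking in the dual graph of this tiling, which is the hexagonal grid.
This graph is bipartite, its shortest cycles have length $6$, and these are exactly its faces.
Since $m-2\leq5$, the tiles are distinct.

It remains to show that the $m$ labels are distinct.
Suppose that two regions $F\neq F'$ have the same label $q$.
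Choose a shortest path $\vz_0\dots\vz_k$ in $T$ from a branch point on the boundary of $F$ to one on the boundary of $F'$.
Then $1\leq k\leq m-3\leq4$.
The tiles containing $q$ form a face $H$ of the hexagonal grid, and both $\Delta(\vz_0)$ and $\Delta(\vz_k)$ lie on $H$.
Since $\vz_1$ is not on the boundary of $F$, the first step of the walk crosses the side of $\Delta(\vz_0)$ opposite $q$, and so leaves $H$.

The walk up to its first return to $H$, together with an arc of at most three edges of $H$, is a cycle of length at most $7$.
This cycle is therefore a face different from $H$.
It shares at most one edge with $H$, which gives $k\geq5$, a contradiction.
\end{proof}

\begin{lemma}\label{network}
In $\M^\ast$ we have $\smt(Q)\leq\theta(m-1)+2N\eps$.
\end{lemma}
\begin{proof}
Add to the triangles of $\CT$ one outer face for each side.
The adjacency graph of these faces is a tree with one edge for each edge of $\CT$.
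We may therefore assign a point of $\M^\ast$ to each face so that, for each edge directed from $i$ to $j$, the point on the left minus the point on the right equals $w_{ij}\xi_{ji}$.
Joining the points of adjacent faces gives a connected network whose length is the total weight $\theta(m-1)$.

Let $y_i$ be the point assigned to the outer face on the side from $i$ to $i+1$, and translate so that $y_N=q_N$.
Adding the differences around vertex $i$, we find
\[ y_i-y_{i-1}=\sum_j w_{ij}\xi_{ij}.\]
By \eqref{qdiff} and Proposition~\ref{equilibrium}, $\norm{y_i-q_i}^\ast\leq2\eps$ for all $i$.
Joining each $y_i$ to $q_i$ gives the lemma.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
We first show that
\begin{equation}\label{key}
\lambda_n(\M^\ast)\leq\rho_n(\M)\quad\text{for $3\leq n\leq7$.}
\end{equation}
Let $\M$ be regular.
By Lemma~\ref{patch} we may assume that $\rho_n(\M)<1$.
Then $\sigma(n)<1$ by Lemma~\ref{compare}, so Section~\ref{stress} applies.
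Lemmas~\ref{distinct} and \ref{network} give
\[ \lambda_n(\M^\ast)\leq\theta(\eps)+\frac{2N\eps}{m-1}.\]
Letting $\eps\to0$, we obtain $\lambda_n(\M^\ast)\leq\sigma(n)\leq\rho_n(\M)$.

For arbitrary $\M$, choose regular planes $\M_k$ whose norms converge to that of $\M$.
Then the dual norms also converge, and $\rho_n(\M_k)\to\rho_n(\M)$.
Choose patches in $\M_k^\ast$ that attain $\lambda_n(\M_k^\ast)$ to within $1/k$.
After translating and passing to a subsequence, they all have the same coordinates with respect to their lattice bases $\va_k,\vb_k$, and these bases converge to some $\va,\vb$.
The vectors $\va$, $\vb$ and $\va-\vb$ are unit vectors of $\M^\ast$, so $\va$ and $\vb$ are linearly independent.
The limit is thus a patch in $\M^\ast$ of the same order, and \eqref{key} follows.

Applying \eqref{key} and Lemma~\ref{patch} to both $\M$ and $\M^\ast$, we obtain
\[ \rho_n(\M^\ast)\leq\lambda_n(\M^\ast)\leq\rho_n(\M)\leq\lambda_n(\M)\leq\rho_n(\M^\ast).\qedhere\]
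\end{proof}

We remark that Lemma~\ref{network} holds for all $n$.
However, when $m=8$ a region can have six branch points on its boundary.
The six tiles then surround a lattice point, and $Q$ has only seven elements.

\section{The spaces $\ell_1^d$ and $\ell_\infty^d$}\label{rectilinear}
Any $k$ vertices of the cube $[-1,1]^d$ are at distance $2$ from each other in $\ell_\infty^d$, and at distance $1$ from $\vo$.
This gives the well-known bounds
\begin{equation}\label{cube}
\rho(\ell_\infty^d)\leq\frac{1}{2-2^{1-d}}\qquad\text{and}\qquad\rho_7(\ell_\infty^3)\leq\frac{7}{12}.
\end{equation}
We compare these with lower bounds for $\ell_1^d$.
The starting point is the standard construction of a spanning tree from nearest leaves, which shows that $\mst(P)\leq2\smt(P)$.
We keep track of the length that is saved when two paths use the same direction.

\begin{lemma}\label{lower}
For any finite $P\subset\ell_1^d$ we have $\mst(P)\leq(2-\gamma)\smt(P)$, where
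\[ \gamma:=\frac{7}{16d(1+\ln 16d)}.\]
\end{lemma}
\begin{proof}
Allowing edges of length $0$, we represent an SMT of $P$ as a rooted binary tree $T$ with set of leaves $P$ and length $L$.
Replace each edge by a path of the same length made of segments parallel to the axes.
Direct these segments away from the root, and give each its direction as its \emph{colour}.
There are $2d$ colours $\pm\ve_i$.

A \emph{branch} $B$ consists of a point of $T$, its \emph{top}, together with everything below it, or with one of the two parts below it if the top is a branching vertex.
For a leaf $\vp$ of $B$, let $l(\vp)$ be the length of the path from the top to $\vp$, and let $l_c(\vp)$ be the length of the part of this path with colour $c$.
Let $h_B:=\min_{\vp}l(\vp)$.
For $0<t\leq h_B$, let $f_{B,c}(t)$ be the maximum of $0$ and the numbers
\[ 1-\frac{l(\vp)-h_B}{t},\qquad\text{where $\vp$ is a leaf of $B$ with $l_c(\vp)\geq t$.}\]
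Finally, let
\[ U(B):=\sum_c\int_0^{h_B}f_{B,c}(t)\,dt,\qquad\text{so that}\quad 0\leq U(B)\leq2d\,h_B.\]

Suppose that $B'$ is obtained by adding a segment of length $a$ and colour $c$ at the top of $B$.
Then $h_{B'}=h_B+a$, $f_{B',c}(t)=1$ for $t\leq a$, and $f_{B',c}(t+a)\geq f_{B,c}(t)$.
The functions of the other colours are unchanged on $(0,h_B]$.
Therefore,
\begin{equation}\label{edgestep}
U(B')\geq U(B)+a.
\end{equation}

Next consider a branching vertex $v$, with its two branches $A,B$ named so that $\delta:=h_B-h_A\geq0$.
Let $r_v$ be the least distance in $\ell_1^d$ from a leaf of $A$ to a leaf of $B$.
Put $h_v:=h_B$ and $x_v:=2h_v-r_v$.
Since $r_v\leq h_A+h_B$, we have $x_v\geq\delta$.

Fix a colour $c$ and $0<t\leq h_A$, and write $\alpha=f_{A,c}(t)$ and $\beta=f_{B,c}(t)$.
Then $f_{A\cup B,c}(t)\geq\max\{\alpha,\beta-\delta/t\}$.
We claim that
\begin{equation}\label{loss}
\alpha+\beta-f_{A\cup B,c}(t)\leq\min\{\beta,\alpha+\delta/t\}\leq\min\{1,x_v/t\}.
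\end{equation}
The second inequality is clear if $\alpha=0$ or $\beta=0$.
Otherwise let the leaves $\vp$ and $\vq$ attain $\alpha$ and $\beta$.
Both of their paths travel at least $t$ in direction $c$, so
\[ r_v\leq\norm{\vp-\vq}_1\leq l(\vp)+l(\vq)-2t=h_A+h_B-t(\alpha+\beta).\]
Thus $x_v\geq\delta+t(\alpha+\beta)$, and \eqref{loss} follows.

Let $\eta:=1/(16d)$ and $\kappa:=1+\ln(1/\eta)$.
In \eqref{loss} use the bound $1$ for $t\leq\eta h_v$, and the bound $x_v/t$ for larger $t$.
The interval $h_A<t\leq h_B$ contributes at most $\delta\leq x_v$ to $U(B)$ for each colour.
Therefore,
\begin{equation}\label{mergestep}
U(A)+U(B)-U(A\cup B)\leq2d(\eta h_v+\kappa x_v).
\end{equation}

By induction on branches, $L=h_T+\sum_v h_v$.
Pairs of leaves attaining the $r_v$ form a spanning tree of $P$.
Writing $X:=\sum_v x_v$, we obtain
\[ \mst(P)\leq\sum_v r_v=2L-(2h_T+X).\]
Adding \eqref{edgestep} and \eqref{mergestep} over the whole tree gives
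\[ 2d\,h_T\geq U(T)\geq L-2d(\eta L+\kappa X).\]
Thus $\frac78L\leq2d\kappa(2h_T+X)$, that is, $2h_T+X\geq\gamma L$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{high}]
By Lemma~\ref{lower}, $\rho(\ell_1^d)\geq1/(2-\gamma)$.
By \eqref{cube} it is sufficient for the first inequality to show that $\gamma>2^{1-d}$, that is,
\[ 16d(1+\ln16d)<7\cdot2^{d-1}.\]
For $d=8$ the left side is less than $750$ and the right side is $896$.
When $d\geq 8$ increases by $1$, the right side doubles and the left side does not.

For the second inequality, let $P\subset\ell_1^3$ have $k\leq7$ points, and let $T$ be a binary SMT of length $L$ with set of leaves $P$.
Each plane drawing of $T$ orders the leaves cyclically, and the $k$ paths between consecutive leaves have total length $2L$.
Omitting the longest path gives $\mst(P)\leq2L(k-1)/k$.
Thus $\rho_7(\ell_1^3)\geq7/12$.

Suppose that equality holds.
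By compactness it is attained by some $P$, which necessarily has $7$ points.
Then in each drawing all seven paths have length $t:=2L/7$, and the endpoints of each path are at distance $t$.
Any two leaves are consecutive in some drawing.
It follows that any two leaves are at distance $t$, both in $T$ and in $\ell_1^3$.
Thus $T$ is a star with edges of length $t/2$, with centre $\vz$, say.

No two of the seven non-zero vectors $\vp-\vz$, $\vp\in P$, can have the same strict sign in any coordinate.
There are only six choices of a coordinate and a sign, a contradiction.
Therefore, $\rho_7(\ell_1^3)>7/12\geq\rho_7(\ell_\infty^3)$.
\end{proof}

\end{document}
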